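\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Cbsc}{C_{\text{BSC}}}
\allowdisplaybreaks

\begin{document}

\title{A Leave-One-Out Proof of the Capacity of the Noisy Shuffling Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noisy shuffling channel, a model for DNA-based storage, passes $M$ binary strings of length $\beta\log M$ through a BSC$(p)$ and returns them in random order.
We give a short proof that its capacity is $\max\{1-H(p)-1/\beta,0\}$.
This was shown by Shomorony and Heckel for a range of parameters, and recently by Liu and Raviv in general.
Our converse sets aside a few of the strings and uses them to bound both the output entropy and the conditional output entropy.
The two bounds depend on the code through the same sum of likelihoods, which drops out when they are subtracted.
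The proof applies to any discrete memoryless channel.
\end{abstract}

\section{Introduction}

A DNA archive holds its data on many short molecules.
The molecules float in a pool, so their order is lost, and each of them is read with errors.
Shomorony and Heckel~\cite{SH19} isolated these two effects in the \emph{noisy shuffling channel}: $M$ binary strings of length $L=\beta\log M$ go through a binary symmetric channel (BSC) with crossover probability $p$ and are permuted at random.

The natural way to code for this channel is to number the strings.
A string carries about $L\Cbsc$ bits, where $\Cbsc=1-H(p)$, and its number takes up $\log M$ of them, which leaves the rate
\begin{equation}
1-H(p)-1/\beta. \label{eq:rate}
\end{equation}
The main theorem of~\cite{SH19} states that \eqref{eq:rate} is the capacity when $p\le 0.1$ and $\beta\ge 6.4$, and that the capacity is zero when $\beta\le1$.
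The difficulty is in the converse.
A codeword may contain many similar strings, and shuffling such strings destroys less than $\log M$ bits per string.
One has to show that no code can profit from this.

{\bf Contributions:}
We give a converse that never examines how the strings of a codeword are placed.
Besides Fano's inequality, it uses the chain rule, Gibbs' inequality, and the variance of a sum of independent terms.
There is no clustering, typical set, covering or approximation lemma, and no estimate of the entropy of the shuffle.
A single calculation handles all $p$ and $\beta$, including the zero-capacity regime, and gives an explicit bound at every block length.

{\bf Outline:}
Section~\ref{sec:problem} fixes the notation.
Section~\ref{sec:main} proves achievability and states the theorem, and Section~\ref{sec:converse} proves the converse.
Section~\ref{sec:discussion} compares the proof with earlier ones and treats other noise models.

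{\bf Related literature:}
The noiseless problem was solved in~\cite{HSRT17}.
The converse of~\cite{SH19} extracts a largest well-separated set of output strings and optimizes a tradeoff over its size.
This distance-based method was developed further, for models with random sampling, in~\cite{SH21,LSWY19,WM22}, where it is tight under conditions on $\beta$ and the noise.

The closest work is that of Liu and Raviv~\cite{LR26}, who determined the capacity for all $0<p<1/2$ and all $\beta>0$.
Thus the formula in Theorem~\ref{thm:main} below is known, and our contribution is its proof.
Their converse approximates the law of a noisy string by a member of a finite family of mixtures, each generated by a list of input strings.
Tang and Polyanskiy~\cite{TP21} had used coverings of the set of output laws for permutation channels over a fixed alphabet.
Our proof shares with~\cite{LR26} the use of a mixture over a list of inputs.

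The comparison of two mixtures that differ in one term also has a precedent.
Poole et al.~\cite[Sec.~2.5]{Poole19} estimate mutual information from i.i.d.\ samples by placing it between the contrastive lower bound of~\cite{Oord18} and a leave-one-out upper bound.
We apply this device to the shuffle, and replace the omitted term by a constant, in the manner of Laplace's add-one rule.

\section{Problem Setting}
\label{sec:problem}

Logarithms are binary, $a^+=\max\{a,0\}$, and $[m]=\{1,\dots,m\}$.
The input is $X^M=(X_1,\dots,X_M)$, where each $X_i$ lies in $\{0,1\}^L$.
The channel draws a uniform permutation $S$ of $[M]$ and noise strings $Z_1,\dots,Z_M$ with i.i.d.\ Bernoulli$(p)$ bits, where $X^M$, $S$ and $Z^M$ are independent.
Its output is $Y^M=(Y_1,\dots,Y_M)$, with
\[
U_k=X_{S(k)},\qquad Y_k=U_k\oplus Z_k .
\]
Adding the noise before the shuffle, as in~\cite{SH19}, gives the same channel because the $Z_k$ are i.i.d.
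We write $W(y|u)=\Pr(Z_1=u\oplus y)$ for the transition probability of one string.

We fix $p\in[0,1]$ and $\beta>0$, and let $M\to\infty$ with $L/\log M\to\beta$.
The capacity $C$ is the supremum of the rates $R$ for which there are codes with at least $2^{MLR}$ codewords and vanishing average error probability.

\section{Main Result}
\label{sec:main}

We first check that \eqref{eq:rate} is achievable whenever it is positive.
The scheme is the index-based one of~\cite{SH19}, with a Gilbert--Varshamov outer code.
Fix $0<r<\Cbsc-1/\beta$ and $0<\epsilon<1/4$, and let $q=\lceil 2^{rL}\rceil$.

By the channel coding theorem~\cite[Thm.~7.7.1]{CT}, every rate below the capacity of a discrete memoryless channel is attained with vanishing maximal error probability.
Since $\log(Mq)/L\to r+1/\beta<\Cbsc$, there is an inner code of length $L$ for the BSC with message set $[M]\times[q]$ and maximal error probability $\delta_M\to0$.
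As the outer code, take a maximal subset of $[q]^M$ with all pairwise Hamming distances greater than $4\epsilon M$.
The balls of radius $4\epsilon M$ around its words cover $[q]^M$, and each has at most $2^Mq^{4\epsilon M}$ points.
So it has at least $2^{-M}q^{(1-4\epsilon)M}$ words.

To store the outer word $(a_1,\dots,a_M)$, let $X_i$ be the inner codeword of $(i,a_i)$.
The receiver decodes every output string to a pair.
It reads $\hat a_i$ from any decoded pair with index $i$, and picks $\hat a_i$ arbitrarily if there is none.
A wrongly decoded string spoils at most two positions, its true index and its decoded index.
By Markov's inequality, with probability at least $1-\delta_M/\epsilon$ there are at most $\epsilon M$ such strings.
Then at most $2\epsilon M$ positions are wrong, and the nearest outer word is the stored one.
The rate is at least $(1-4\epsilon)r-1/L$, and letting $\epsilon\to0$ and $r\to\Cbsc-1/\beta$ gives $C\ge \Cbsc-1/\beta$.

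No other scheme does better.

\begin{theorem}
\label{thm:main}
For every $p\in[0,1]$ and $\beta>0$,
\[
C=\bigl(1-H(p)-1/\beta\bigr)^+ .
\]
In particular, $C=1-H(p)-1/\beta$ for $p\le0.1$ and $\beta\ge6.4$, and $C=0$ for $\beta\le1$.
\end{theorem}

The second sentence is \cite[Thm.~1]{SH19}.
It follows from the first because $1-H(0.1)>1/2>1/6.4$ and $H(p)\ge0$.
The theorem also covers the region $1-H(2p)>2/\beta$, $p<1/4$, treated in~\cite{SH19}, since \eqref{eq:rate} is positive there.

\section{Converse}
\label{sec:converse}

Let $X^M$ be uniform on a code with at least $2^{MLR}$ codewords and error probability $P_e\to0$.
Fano's inequality gives
\begin{equation}
(1-P_e)MLR\le I(X^M;Y^M)+1. \label{eq:fano}
\end{equation}
Let $\sigma^2=p(1-p)\log^2\frac{1-p}{p}$ be the variance of the log-probability of one noise bit, with $\sigma=0$ if $p\in\{0,1\}$.

\begin{lemma}
\label{lem:main}
For all $M,L\ge1$ and every distribution of $X^M$,
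\[
\frac1M I(X^M;Y^M)\le \log\Bigl(1+\frac{L\,2^{L\Cbsc}}{M}\Bigr)+\sigma\sqrt L+2 .
\]
\end{lemma}

The logarithm is at most $(L\Cbsc-\log M)^++\log(2L)$.
Substituting in \eqref{eq:fano} and dividing by $ML$, we get $R\le(\Cbsc-1/\beta)^+$ in the limit.
Theorem~\ref{thm:main} thus follows from the lemma.

\subsection{Intuition for Lemma~\ref{lem:main}}

Set aside $K\approx M/L$ of the shuffled strings as \emph{references}.
They are so few that describing them in full costs no rate.
Now let two observers predict some other output string $Y_k$.
The first knows only the references.
The second knows the codeword, and is shown the references and the true source $U_k$ as an unordered collection of $K+1$ candidates.

The second observer weighs each possible output by the sum of its $K+1$ likelihoods.
The first can compute all of this sum except the term of $U_k$.
But at the output that actually occurs, that term is the probability of the noise string, which is roughly $2^{-LH(p)}$ whatever $U_k$ may be.
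So the first observer adds this constant to the weight of all $2^L$ strings.
This raises the total weight to $K+2^{L\Cbsc}$, against $K+1$ for the second observer.
Knowing the codeword is therefore worth no more than about $(L\Cbsc-\log K)^+$ bits per string.

\subsection{Proof of Lemma~\ref{lem:main}}

Let $K=\lfloor M/L\rfloor$, $n=M-K$ and $\tau=2^{-LH(p)}$.
The references are $A=(U_{n+1},\dots,U_M)$, and they determine the function
\[
F(y)=\sum_{j=n+1}^{M}W(y|U_j),\qquad y\in\{0,1\}^L .
\]
We will show that
\begin{align}
H(Y^M)&\le 2KL+\sum_{k=1}^n\Ex\log\frac{K+2^{L\Cbsc}}{F(Y_k)+\tau}, \tag{B1}\\
H(Y^M|X^M)&\ge\sum_{k=1}^n\Ex\log\frac{K+1}{F(Y_k)+W(Y_k|U_k)}. \tag{B2}
\end{align}
The $k$th summand of (B1) minus that of (B2) equals
\begin{equation}
\log\frac{K+2^{L\Cbsc}}{K+1}+\Ex\log\frac{F(Y_k)+W(Y_k|U_k)}{F(Y_k)+\tau}. \label{eq:diff}
\end{equation}
Since $K+1>M/L$, the first term is at most $\log(1+L2^{L\Cbsc}/M)$.
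Since $(f+w)/(f+\tau)\le\max\{1,w/\tau\}$ for all $f,w\ge0$, the second is at most $\Ex[G_k^+]$, where
\[
G_k=\log\frac{W(Y_k|U_k)}{\tau}=\log W(Z_k|0^L)+LH(p).
\]
This is a sum of $L$ independent terms, one per noise bit, each with mean zero and variance $\sigma^2$.
Hence $\Ex[G_k^+]\le(\Ex[G_k^2])^{1/2}=\sigma\sqrt L$.
As $n\le M$ and $2KL\le 2M$, subtracting (B2) from (B1) gives the lemma.

\vspace{2mm}
\noindent\emph{Proof of (B1):}
The strings $A,Y_{n+1},\dots,Y_M$ consist of $2KL$ bits, so
\[
H(Y^M)\le H(A,Y^M)\le 2KL+\sum_{k=1}^nH(Y_k|A).
\]
We have $\sum_yF(y)=K$ and $\sum_y\tau=2^{L\Cbsc}$.
Therefore
\[
Q_A(y)=\frac{F(y)+\tau}{K+2^{L\Cbsc}}
\]
is a probability distribution determined by $A$, and Gibbs' inequality gives $H(Y_k|A)\le-\Ex\log Q_A(Y_k)$. \qed

\vspace{2mm}
\noindent\emph{Proof of (B2):}
For $k\le n$, let $T_k$ be the unordered set $\{S(k),S(n+1),\dots,S(M)\}$.
We apply the chain rule, drop its last $K$ terms, and condition on $T_k$ to get
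\[
H(Y^M|X^M)\ge\sum_{k=1}^nH(Y_k|X^M,Y^{k-1},T_k).
\]
Permuting the values of $S$ among the positions $k,n+1,\dots,M$ preserves the joint law of $(X^M,S,Z^M)$, and changes none of $X^M$, $Y^{k-1}$ and $T_k$.
Given these three, $S(k)$ is therefore uniform on $T_k$.
The noise $Z_k$ is independent of $(X^M,S,Y^{k-1})$, so the conditional law of $Y_k$ is
\[
y\mapsto\frac1{K+1}\sum_{i\in T_k}W(y|X_i)=\frac{F(y)+W(y|U_k)}{K+1}.
\]
By the definition of conditional entropy, $H(Y_k|X^M,Y^{k-1},T_k)$ is then exactly the $k$th summand of (B2). \qed

\section{Discussion and Extensions}
\label{sec:discussion}

The earlier converses each rest on a structural statement about sets of strings.
In~\cite{SH19} it is a tradeoff between $H(Y^M)$ and $H(S|X^M,Y^M)$.
Its proof uses a packing of the outputs, ball volumes, a Chernoff bound and an optimization, and it is the source of the restriction on $(p,\beta)$.
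In~\cite{LR26} it is the fact that one finite family contains an approximation of every possible output law \cite[Construction~1 and Lemma~6]{LR26}.
This leads to an information bound with two slack parameters \cite[Prop.~1]{LR26}, which are then sent to zero.

The proof above needs no such statement.
In particular, $Q_A$ does not have to be close to the law of $Y_k$ given the codeword.
Whatever clusters the codeword contains, they enter \eqref{eq:diff} only through the number $F(Y_k)$, and all we use about this number is that it is nonnegative.

\subsection{General memoryless channels}

Let the BSC be replaced by a discrete memoryless channel $V$ with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C_V$, so that $W(y|u)=\prod_{\ell=1}^LV(y_\ell|u_\ell)$.

\begin{theorem}
\label{thm:dmc}
For every $V$ and every $\beta>0$, the shuffling channel with noise $V$ has capacity $(C_V-1/\beta)^+$.
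\end{theorem}

\begin{proof}
The scheme of Section~\ref{sec:main} is unchanged.
For the converse, let $Q^*$ be the capacity-achieving output distribution of $V$.
It satisfies $D(V(\cdot|a)\|Q^*)\le C_V$ for every $a\in\mathcal X$ \cite[Thm.~4.5.1]{Gallager}.
In the proof of Lemma~\ref{lem:main}, replace $\Cbsc$ by $C_V$, the term $2KL$ by $KL\log(|\mathcal X||\mathcal Y|)$, and the constant $\tau$ by
\[
\tau(y)=2^{LC_V}\prod_{\ell=1}^LQ^*(y_\ell).
\]
Then $\sum_y\tau(y)=2^{LC_V}$, so (B1) holds as before.
So does (B2), once we write $Y_k$ as a function of $U_k$ and independent randomness $Z_k$.
Given $U_k$, the variable $G_k=\log\bigl(W(Y_k|U_k)/\tau(Y_k)\bigr)$ is a sum of $L$ independent terms.
Each has mean at most zero and variance at most a constant $\sigma^2$ that depends only on $V$.
Hence
\[
\Ex[G_k^+]\le\Ex\bigl|G_k-\Ex[G_k|U_k]\bigr|\le\sigma\sqrt L,
\]
and the rest of the converse is the same.
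\end{proof}

For symmetric channels and large $\beta$, this formula is given in \cite[Thm.~2]{SH19}.
Since $C_V\le\log|\mathcal Y|$, we also get $C=0$ whenever $\beta\le1/\log|\mathcal Y|$.
(The threshold is printed there as $\log|\mathcal Y|$, which agrees with this one for binary outputs.)

\section{Concluding Remarks}

The optimality of indexing follows from one symmetry of the shuffle: the source of an output string is exchangeable with a small set of reference strings, and this set is cheap to describe.
We have treated the model in which each stored string is read exactly once.
When strings are read several times, as in~\cite{LSWY19,WM22}, the receiver can combine reads, and Lemma~\ref{lem:main} does not apply as it stands.
It would be interesting to know whether a similar comparison gives a tight converse in that setting.

\end{document}
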